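\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{pb}[dfn]{Problem}
\theoremstyle{remark}
\newtheorem{rmq}[dfn]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\newcommand{\MC}{\underline{MC}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\BCH}{BCH}

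\title{Weak quantization of Poisson structures beyond finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Poisson structure on a flat sheaf of Lie algebroids, of any rank, always has a weak
deformation quantization, and we classify these quantizations. The proof rests on a formality theorem
which is functorial in the Lie algebroid.

We then show that the statement is false for arbitrary Lie algebroids, even over a point: there is a
Poisson structure on a Lie--Rinehart algebra that has no quantization.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper is about the hypotheses under which a Poisson structure on a sheaf of Lie algebroids $\cL$
can be quantized.

Kontsevich's formality theorem \cite{K1} quantizes Poisson manifolds. On an algebraic variety one only asks
the local star products to glue into an algebroid stack \cite{K2,Ye}. Calaque and Halbout call this a
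\emph{weak} quantization. Their main theorem \cite[\S3.2]{CH} gives the existence and the classification of weak
quantizations when $\cL$ is locally free of constant finite rank. It relies on the formality theorem of
\cite{CVdB} (see also \cite{C,CVdB2}). Later extensions keep a finiteness assumption: Liao, Sti\'enon and Xu
\cite{LSX} treat Lie pairs of finite rank, and Pridham \cite{P} treats derived stacks with perfect cotangent
complex. In the other direction, Mathieu \cite{M} found Poisson algebras with no quantization, and universal star
products necessarily involve traces, which diverge in infinite dimension \cite{Sh,Di,W}.

These negative results concern general biderivations, whereas a section of $\wedge^2\cL$ is locally a finite sum
of products. So they do not say whether any hypothesis on $\cL$ is needed. We prove two things.
First, the rank plays no role: existence and classification hold for every \emph{flat} $\cL$, on any
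ringed space (Theorem \ref{thm-main}). Second, flatness cannot simply be dropped: there is a Poisson structure on a
Lie algebroid with no weak quantization, and the space can be taken to be a point (Theorem \ref{thm-no}).

The positive result uses a construction of Dolgushev, Tamarkin and Tsygan \cite{DTT}, who applied it to the
derivations of a regular algebra. We observe that it is defined and functorial for all Lie algebroids, and we prove
that it yields quasi-isomorphisms for the flat ones. Pridham's rigidity theorem for filtered Poisson algebras
generated in weights at most one \cite[\S1]{P} is a closely related idea. The negative result uses the cubic term of the
Moyal bracket, which goes back to Vey \cite{V} and underlies the obstructions to gluing star products
in \cite{NT,BK}. A weak quantization normally absorbs this term in its gerbe. We build a Lie algebroid whose
functions are too few for that.

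The field $k$ has characteristic zero.

\medskip

Plan of the paper. Section 1 recalls the objects involved and proves the Poincar\'e--Birkhoff--Witt and
Hochschild--Kostant--Rosenberg theorems in the form we need. Section 2 contains the formality theorem. In Section 3
we deduce the quantization theorem and state the negative result. Section 4 constructs the counterexamples; it does
not use Section 2.

\section{Basic materials}

\subsection{Lie algebroids}

\subsubsection{Poly-vector fields and poly-differential operators}

A Lie algebroid (or Lie--Rinehart algebra) is a commutative $k$-algebra $O$ together with an $O$-module and Lie
algebra $L$ acting $O$-linearly on $O$ by derivations, subject to the Leibniz rule. Morphisms may change both $O$
and $L$. Let $\cU=\cU(L)$ be the enveloping algebra and put
$$
\sT=\bigoplus_{n\geq0}\wedge^n_OL\,,\qquad \sD=\bigoplus_{n\geq0}\cU^{\otimes_On}\,,
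$$
where the tensor products use the left module structure. The first is a Gerstenhaber algebra. The second has a
Hochschild differential, a cup product and braces \cite[\S8]{CVdB2}. Their formulas involve only the product and
coproduct of $\cU$ and its action on $O$, so they need no hypothesis on $L$. We choose signs so that the cup
product of $v,w\in L$ is $v\otimes w$. Both $\sT[1]$ and $\sD[1]$ are DG Lie algebras (DGLAs).

Elements of $O$ and $L$ are cocycles in $\sD$. This gives a morphism of graded algebras
$$
{\rm HKR}:\sT\longrightarrow H(\sD)\,.
$$
If the action of $L$ extends $O$-linearly to a commutative $O$-algebra $A$, then $\sD$ maps to the Hochschild cochains of
$A$, compatibly with all operations.

\subsubsection{The flat case}

The first assertion below is due to Rinehart \cite{R} for projective $L$; see also \cite[\S2.9]{BD}.

\begin{lem}\label{lem-hkr}
If $L$ is flat over $O$, then $\Sym_OL\to\gr\cU$ and ${\rm HKR}$ are isomorphisms.
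\end{lem}

\begin{proof}
The action algebroid $L'=O\otimes_kL$ is free over $O$, so $\gr\cU(L')=\Sym_OL'$. The kernel $N$ of $L'\to L$ is a
flat module and an ideal with zero anchor. Hence $N$ is a Lie algebra over $O$, and it acts $O$-linearly on $\cU(L')$
by left multiplication. The Chevalley--Eilenberg complex $\wedge^\bullet_ON\otimes_O\cU(L')$ has
$H_0=\cU(L')/N\,\cU(L')=\cU$. Filter it by exterior degree plus order. The $n$-th graded piece is the $n$-th symmetric
power of the complex $N\to L'$. Since $N$, $L'$ and $L$ are flat, it is a resolution of $\Sym^n_OL$. Therefore
$\gr\cU=\Sym_OL$.

These modules are flat, so $\gr\sD$ is the cobar complex of the coalgebra $\Sym_OL$. Skew-symmetrization is a
quasi-isomorphism from $\wedge_OL$ to this complex. Indeed this is classical for free modules of finite rank, and a flat
module is a filtered colimit of those. So the filtered chain map $\sT\to\sD$ given by skew-symmetrization is a
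quasi-isomorphism. It induces ${\rm HKR}$.
\end{proof}

\subsection{Weak Maurer--Cartan elements}\label{sec-mc}

Let $\ma$ be a sheaf of DGLAs on a topological space $X$. Let $R\Gamma(X,\ma)$ be the Thom--Sullivan totalization of
the global sections of its cosimplicial Godement resolution. We write $\MC(\ma)$ for the set of gauge equivalence
classes of Maurer--Cartan elements in $\hbar R\Gamma(X,\ma)[[\hbar]]$. We use the following standard facts.

\begin{itemize}
\item A morphism which is a quasi-isomorphism on stalks induces a quasi-isomorphism on $R\Gamma$, hence a bijection on
$\MC$ (see \cite{Ye2} for the $\hbar$-adic statement).
\item Suppose that $\ma$ lies in degrees $\geq-1$, and that its components have no higher cohomology on the finite
intersections of an open cover $(U_i)$. Then $\MC(\ma)$ is the set of \v Cech descent data for the Deligne
$2$-groupoid modulo equivalence \cite{Hin}, \cite[\S3.4]{BGNT}. These are the weak Maurer--Cartan elements modulo weak
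equivalences of \cite[\S2.3]{CH}.
\end{itemize}

The coefficient of $\hbar$ in a Maurer--Cartan element has a class in $H^1(R\Gamma(X,\ma))$. Its image in $H^1(\ma_x)$
is the \emph{first order term at $x\in X$}. It is natural in $\ma$.

\section{A formality theorem}

\subsection{Homotopy Gerstenhaber algebras}

Algebras over operads are regarded as non-unital. For a homotopy algebra $V$ over a Koszul operad, let $BV$ be the
DG coalgebra which encodes it, and let $\Omega$ be the cobar construction. The inclusion $V\to\Omega BV$ is the linear
part of an $\infty$-quasi-isomorphism. For strict $V$ the counit $\Omega BV\to V$ is a quasi-isomorphism
\cite[Chapter 11]{LV}. Without a subscript, $B$ and $\Omega$ refer to Gerstenhaber algebras.

Up to shifts, $BV$ is the symmetric coalgebra on the cofree Lie coalgebra on $V$. It is spanned by products of
\emph{words} $\langle v_1,\dots,v_n\rangle$, taken modulo shuffles. Its differential is determined by its projection
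$\mu:BV\to V$. On a product of $r$ words having $n$ letters in all, $\mu$ is an $n$-ary operation of degree $3-r-n$.

By \cite{MS,T} there is a morphism from the operad of homotopy Gerstenhaber algebras to the operad of cup product and
braces, which induces the usual operations on cohomology. We fix one. It makes $\sD$ a homotopy Gerstenhaber algebra,
functorially in $(O,L)$. We need two facts from \cite[\S2]{DTT}.
\begin{enumerate}
\item[(i)] The underlying $L_\infty$-structure, given by $\mu$ on products of one-letter words, is the usual strict
DGLA structure. On two-letter words, $\mu$ is the symmetrized cup product, up to sign.
\item[(ii)] In the Hochschild complex of a commutative algebra one has $\mu\langle v,f,g\rangle=0$ and
$\mu(\langle v,f\rangle\langle w\rangle)=0$ for all functions $f,g$ and derivations $v,w$.
\end{enumerate}

\subsection{The Dolgushev--Tamarkin--Tsygan coalgebra of a Lie algebroid}

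Let $\Xi\subset B\sT$ be spanned by the products of words with letters in $O$ and $L$, such that each word has at most
one letter in $L$. It is a DG subcoalgebra, because $O\cdot L\subset L$, $[L,L]\subset L$, $[L,O]\subset O$ and
$[O,O]=0$. The maps $O\to\sD^0$ and $L\to\sD^1$ induce a morphism of coalgebras $\Xi\to B\sD$.

\begin{lem}\label{lem-xi}
For every Lie algebroid, $\Xi\to B\sD$ commutes with the differentials.
\end{lem}

\begin{proof}
It suffices to compare the projections $\mu$. Take a product of $r$ words in $\Xi$ with $n$ letters. The letters have
total degree at most $r$, so its image under $\mu$ has degree at most $3-n$. For $n\leq2$ the two projections agree by
(i). For $n\geq4$ both vanish. For $n=3$ we may assume that every word has a letter in $L$. Modulo shuffles this leaves
$\langle v\rangle\langle w\rangle\langle w'\rangle$, which is covered by (i), and the two expressions in (ii). Expanding
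braces and cup products gives, in $\sD^0=O$,
\begin{align*}
\mu\langle v,f,g\rangle&=c_1f\,v(g)+c_2g\,v(f)\,,\\
\mu(\langle v,f\rangle\langle w\rangle)&=c_3\,v(w(f))+c_4\,w(v(f))\,,
\end{align*}
with constants independent of $(O,L)$. Taking for $L$ the derivations of a polynomial ring, we see from (ii) that the
four constants vanish.
\end{proof}

Put $\sP=\Omega\Xi$. There is a morphism of DG Gerstenhaber algebras $\sP\to\Omega B\sT\to\sT$.

\begin{prop}\label{prop-P}
If $L$ is flat, then $\sP\to\sT$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We suppress the operadic shifts. Let $\mathfrak b\subset\Xi$ be the span of single words, so that $\Xi$ is the reduced symmetric
coalgebra on $\mathfrak b$. Then $\sP$ is the free commutative algebra on the free Lie algebra on $\Xi$. Its differential has
four parts:
\begin{itemize}
\item $d_1$ multiplies two adjacent letters of a word;
\item $d_2$ brackets two letters of different words;
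\item $d_3$ replaces a generator by a product of two, using the cobracket of $\Xi$;
\item $d_4$ replaces a generator by a bracket of two, using the coproduct of $\Xi$.
\end{itemize}
The free commutative algebra $\sP'$ on $\mathfrak b$ is a subcomplex of $\sP$, with differential $d_1+d_3$.

Filter $\sP$ by the number of letters minus the number of commutative factors. This number is non-negative. It is
lowered by $d_1,d_2,d_3$ and preserved by $d_4$. The free Lie algebra on $\Xi$, with differential $d_4$, is
$\Omega_{\rm Lie}B_{\rm Lie}$ of the abelian Lie algebra $\mathfrak b$, so its cohomology is $\mathfrak b$. Thus
$\sP'\to\sP$ is a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism.

Now grade $\sP'$ by the number of letters in $L$, which we call the weight. Let $\widetilde O$ and $\widetilde L$ be
the parts of weight $0$ and $1$. They are also the parts of weight $0$ and $1$ of the commutative bar--cobar resolution of the
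square zero extension $O\oplus L[-1]$. So $\widetilde O\to O$ and $\widetilde L\to L[-1]$ are quasi-isomorphisms. Put
$\widetilde O_+=k\oplus\widetilde O$. The $\widetilde O_+$-module $\widetilde L$ is freely generated by the words of
weight one, and the filtration by their length shows that it is semi-free. For $n\geq1$, the part of weight $n$ of
$\sP'$ is $\Sym^n_{\widetilde O_+}\widetilde L$. It therefore computes the derived $n$-th symmetric power of $L[-1]$ over
the ring $k\oplus O\cong k\times O$, that is, over $O$. Since $L$ is flat, this is $(\wedge^n_OL)[-n]$.
\end{proof}

\subsection{Formality}

Put $\sQ=\Omega B\sD$ and $\sR=\Omega_{\rm Lie}B_{\rm Lie}\sD$. Lemma \ref{lem-xi} gives a morphism $\sP\to\sQ$. By (i),
$B_{\rm Lie}\sD$ is the subcoalgebra of $B\sD$ spanned by products of one-letter words, which gives a morphism
$\sR\to\sQ$. After a shift by one we obtain a diagram of DGLAs
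\begin{equation}\label{eq-zigzag}
\sT\longleftarrow\sP\longrightarrow\sQ\longleftarrow\sR\longrightarrow\sD\,.
\end{equation}

\begin{thm}\label{thm-formality}
The diagram \eqref{eq-zigzag} is functorial for all morphisms of Lie algebroids, and its last two arrows are
quasi-isomorphisms. If $L$ is flat, then all four arrows are quasi-isomorphisms and the induced map $\sT\to H(\sD)$ is
${\rm HKR}$.
\end{thm}

\begin{proof}
Functoriality is clear from the construction. Both $\sQ$ and $\sR$ contain $\sD$ as a quasi-isomorphic subcomplex,
compatibly with the last two arrows. This proves the first assertion. If $L$ is flat, Proposition \ref{prop-P} gives a
morphism of graded algebras $\sT\cong H(\sP)\to H(\sQ)\cong H(\sD)$. Looking at one-letter words, we see that it agrees
with ${\rm HKR}$ on $O$ and $L$. So it equals ${\rm HKR}$, which is an isomorphism by Lemma \ref{lem-hkr}.
\end{proof}

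\section{Applications to deformation quantization}

Let $(X,\cO)$ be a topological space with a sheaf of commutative $k$-algebras, and let $\cL$ be a sheaf of Lie
algebroids over it. We apply the functors in \eqref{eq-zigzag} to sections and sheafify. These functors commute with
filtered colimits, so on stalks we recover \eqref{eq-zigzag} for $(\cO_x,\cL_x)$. Let $\mg$ and $\mh$ be the sheaves of
DGLAs obtained from $\sT[1]$ and $\sD[1]$.

\subsection{The quantization problem}\label{sec-def}

A \emph{Poisson structure} on $\cL$ is a global section $\pi$ of $\wedge^2_\cO\cL$ with $[\pi,\pi]=0$. Elements of
$\MC(\mg)$ are classes of \emph{formal weak Poisson structures}, and elements of $\MC(\mh)$ are classes of \emph{weak
deformations}. A weak deformation is a \emph{weak quantization} of $\pi$ if, at each point, the skew-symmetrization of its
first order term is the image of $\pi$ under $v\wedge w\mapsto v\otimes w-w\otimes v$.

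When $X$ is a point, a weak deformation is a \emph{twist}: an element $J\in1\otimes1+\hbar\sD^2[[\hbar]]$ satisfying the
associativity equation. On an acyclic cover as in \S\ref{sec-mc}, a weak deformation provides twists $J_i$ on $U_i$,
equivalences $g_{ij}\in1+\hbar\cU(U_{ij})[[\hbar]]$ from $J_i$ to $J_j$, and functions
$h_{ijl}\in\hbar\cO(U_{ijl})[[\hbar]]$ such that
\begin{equation}\label{eq-descent}
g_{jl}\,g_{ij}=g_{il}\exp(\ad h_{ijl})\,.
\end{equation}
Here $\ad$ denotes the commutator for the star product defined by $J_i$.

\begin{pb}\label{pb}
For which $\cL$ does every Poisson structure have a weak quantization?
\end{pb}

\subsection{Existence and classification in the flat case}

\begin{thm}\label{thm-main}
Assume that the stalks of $\cL$ are flat over those of $\cO$, and let $\pi$ be a Poisson structure on $\cL$.

1) $\pi$ has a weak quantization.

2) There is a bijection
$$
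\frac{\left\{\begin{array}{c}\text{formal weak Poisson structures}\\ \text{with first order term }\pi\end{array}\right\}}
{\text{weak equivalences}}
\longleftrightarrow
\frac{\{\text{weak quantizations of }\pi\}}{\text{weak equivalences}}\,,
$$
which is natural for all morphisms between flat sheaves of Lie algebroids on $X$.
\end{thm}

\begin{proof}
By Theorem \ref{thm-formality}, $\mg$ and $\mh$ are joined by a natural chain of stalkwise quasi-isomorphisms. This
gives a natural bijection $\MC(\mg)\cong\MC(\mh)$, which acts on first order terms by ${\rm HKR}$. The map ${\rm HKR}$
sends $v\wedge w$ to the class of $v\otimes w$. Moreover $\wedge^2\cL_x\to\cU_x\otimes_{\cO_x}\cU_x$ is injective by Lemma
\ref{lem-hkr}. So the first order term on the left is $\pi$ exactly when the corresponding weak deformation quantizes
$\pi$. This proves 2). For 1), note that $\hbar\pi$ is a Maurer--Cartan element of $\hbar\Gamma(X,\mg)[[\hbar]]$, and that
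$\Gamma(X,\mg)$ maps to $R\Gamma(X,\mg)$.
\end{proof}

For $\cL$ locally free of constant finite rank this is the main theorem of \cite{CH}. It now covers, for instance, the
action algebroid $\cO\otimes_k\mathfrak l$ of any Lie algebra $\mathfrak l$ acting on $\cO$. It also covers the
Lie algebroid of all derivations of $k[x_1,x_2,\dots]$, which is flat as a product of free modules over a coherent ring.

\begin{rmq}
Part 1) only uses that the first arrow of \eqref{eq-zigzag} is a quasi-isomorphism. By the proof of Proposition
\ref{prop-P}, it therefore holds whenever $\Tor^{\cO_x}_i(\cL_x^{\otimes n},\cL_x)=0$ for all $x$ and all $i,n\geq1$.
\end{rmq}

\subsection{The general case}

The answer to Problem \ref{pb} is not ``all of them''.

\begin{thm}\label{thm-no}
Let $k$ be any field of characteristic zero.

1) On a space with seven points there is a sheaf of Lie algebroids, whose stalks are finitely generated as Lie
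algebroids, with a Poisson structure that has no weak quantization.

2) There is a Lie algebroid $(O,L)$ and an element $\varpi\in\wedge^2_OL$ with $[\varpi,\varpi]=0$ which is not quantized by any
twist.
\end{thm}

The proof occupies the next section. The algebras of functions in these examples are not smooth. We do not know whether
flatness is needed for coherent Lie algebroids on a smooth variety.

\section{Poisson structures with no quantization}

\subsection{A diagram of Lie algebroids}

\subsubsection{Three Darboux frames}

On polynomials in $p,q$ we use the bracket $\{F,G\}=F_pG_q-F_qG_p$, and we write $X_F=\{F,-\}$. Put
$$
F_1=p^4\,,\quad F_2=q^3\,,\quad F_3=p^3\,,\quad F_4=pq^3\,.
$$
Let $\omega$ be the skew-symmetric $4\times4$ matrix with $\omega_{12}=3$, $\omega_{34}=-4$ and no other entries above the
diagonal. Let
$$
\Pi(F,G)=F_{ppp}G_{qqq}-3F_{ppq}G_{pqq}+3F_{pqq}G_{ppq}-F_{qqq}G_{ppp}\,.
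$$
We have $\{F_1,F_2\}=12p^3q^2$, $\{F_3,F_4\}=9p^3q^2$, $\Pi(F_1,F_2)=144p$ and $\Pi(F_3,F_4)=36p$. Hence
\begin{equation}\label{eq-cycle}
\sum_{\alpha,\beta}\omega_{\alpha\beta}\{F_\alpha,F_\beta\}=0\,,\qquad
\sum_{\alpha,\beta}\omega_{\alpha\beta}\Pi(F_\alpha,F_\beta)=576\,p\,.
\end{equation}

Let $R=k\oplus\bigoplus_{\alpha=1}^4k^2e_\alpha\oplus k\ve$ be the commutative algebra with summands in degrees $0,1,2$ and product
$$
(ue_\alpha)(u'e_\beta)=\omega_{\alpha\beta}\det(u,u')\,\ve\qquad(u,u'\in k^2)\,.
$$
We call this grading the $R$-degree. Put
$$
K=R[s,f_{12}^{\pm1},f_{13}^{\pm1},f_{23}^{\pm1}]\,,\qquad A=K[p,q]\,.
$$
All operators on $A$ will be $K$-linear, and elements of $K$ are called constants. For $u\in k^2$ let
$F_u=\sum_\alpha(ue_\alpha)F_\alpha$ and $\varphi_u=1+X_{F_u}$. By \eqref{eq-cycle},
$$
X_{F_u}X_{F_{u'}}=\tfrac12\det(u,u')\,\ve\sum\omega_{\alpha\beta}[X_{F_\alpha},X_{F_\beta}]=0\,.
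$$
So $\varphi_u=\exp X_{F_u}$ is a Poisson automorphism of $A$, and $\varphi_u\varphi_{u'}=\varphi_{u+u'}$.

Take $u_1=0$, $u_2=(1,0)$, $u_3=(0,1)$. For $i<j$ write
$$
\varphi_i=\varphi_{u_i}\,,\quad u_{ij}=u_i-u_j\,,\quad F_{ij}=F_{u_{ij}}\,,\quad
K_{ij}=\Big(k\oplus\bigoplus_\alpha k\,u_{ij}e_\alpha\Big)[s,f_{ij}^{\pm1}]\,.
$$
Any two elements of $K_{ij}$ of $R$-degree one have product zero. Our three frames are
$$
a_i=s\,\varphi_i\pa_p\varphi_i^{-1}\,,\qquad b_i=s\,\varphi_i\pa_q\varphi_i^{-1}\qquad(i=1,2,3)\,.
$$
Each consists of two commuting derivations and represents the bracket $s^2\{-,-\}$. So
$(a_j,b_j)=(a_i,b_i)M_{ij}$ for a matrix $M_{ij}\in SL_2(R[p,q])$.

\subsubsection{The Lie algebroids}

Let $I$ be a non-empty subset of $\{1,2,3\}$. Its \emph{generating fields} are $a_i,b_i$ for $i\in I$, and
$$
f_{ij}^{-1}a_i\,,\quad f_{ij}^{-1}b_i\,,\quad f_{ij}^{-1}a_j\,,\quad f_{ij}^{-1}b_j\qquad\text{for }i<j\text{ in }I\,.
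$$
Its \emph{generating functions} are $f_{ij}$ and the entries of $f_{ij}^2M_{ij}$, for $i<j$ in $I$. Let $O_I\subset A$
be the $k$-algebra generated by the generating functions and their iterated derivatives along generating fields. Let
$L_I\subset{\rm Der}(A)$ be the $O_I$-span of the Lie algebra generated by the generating fields. Then $(O_I,L_I)$ is a
Lie algebroid, increasing with $I$. Let $\cD_I$ be the algebra of operators on $A$ generated by $O_I$ and $L_I$. Note that
$O_i=k$ and $\cD_i=k[a_i,b_i]$.

\begin{lem}\label{lem-glue}
The element $\pi_I=a_i\wedge b_i$ of $\wedge^2_{O_I}L_I$ does not depend on $i\in I$, and $[\pi_I,\pi_I]=0$.
\end{lem}

\begin{proof}
Let $i<j$ be in $I$, and put $f=f_{ij}$ and $N=f^2M_{ij}$. Write $(c,d)=f^{-1}(a_i,b_i)$ and $(c',d')=f^{-1}(a_j,b_j)$.
Since $f$ and the entries of $N$ belong to $O_I$, and $\det M_{ij}=1$,
\begin{align*}
2\,a_j\wedge b_j&=(f^2c')\wedge d'-(f^2d')\wedge c'\\
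&=(N_{11}c+N_{21}d)\wedge d'-(N_{12}c+N_{22}d)\wedge c'\\
&=c\wedge(N_{11}d'-N_{12}c')+d\wedge(N_{21}d'-N_{22}c')\\
&=c\wedge f^2d-d\wedge f^2c=2\,a_i\wedge b_i\,.
\end{align*}
The second assertion follows from $[a_i,b_i]=0$.
\end{proof}

The variables $f_{ij}$ allow this computation on each overlap. They also prevent functions from different overlaps
from being multiplied together in low degree, as part a) of the next lemma shows. For $Z\in A$, let
$Z^{(m)}\in R[p,q]$ denote the coefficient of $s^mf_{12}^0f_{13}^0f_{23}^0$ in $Z$.

\begin{lem}\label{lem-weights}
a) If $h\in O_{123}$, then $h^{(0)},h^{(1)}\in k$ and $s^2h^{(2)}\in O_{12}+O_{13}+O_{23}$. Moreover the part of $h$ of
$R$-degree zero is constant.

b) The algebra $\varphi_i^{-1}\cD_{ij}\varphi_i$ lies in the $k$-span of the operators
$$
f_{ij}^l\,s^{|\sigma|}\pa^\sigma\qquad\text{and}\qquad f_{ij}^l\,s^{|\rho|+|\sigma|-2}(\pa^\rho F_{ij})\,\pa^\sigma\,,
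$$
where $l\in\mathbb Z$ and $\rho,\sigma$ are multi-indices in $p,q$ with $|\rho|\geq2$.
\end{lem}

\begin{proof}
a) The algebra $O_{123}$ is spanned by products of iterated derivatives of generating functions. Such a product is
homogeneous in $s$ and in each $f_{ij}$, and its degree in $s$ is the number of generating fields used. Consider a
non-zero product of degree zero in every $f_{ij}$. If it involves no entry of any $f_{ij}^2M_{ij}$, it equals $1$. If it involves
an entry of $f_{ij}^2M_{ij}$, it uses at least two fields carrying the factor $f_{ij}^{-1}$. If its degree in $s$ is
exactly two, there is no room for any other factor, so it lies in $O_{ij}$. The last assertion holds because $M_{ij}$
is the identity in $R$-degree zero.

b) Conjugation by $\varphi_i$ turns the two frames into $s\pa$ and $s(\pa+X_{\pa F_{ij}})$, where $\pa=\pa_p,\pa_q$. It turns
the entries of $M_{ij}-1$ into second derivatives of $\pm F_{ij}$. So the generators lie in the given span. This span is an
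algebra, because a product of two derivatives of $F_{ij}$ is zero.
\end{proof}

\subsection{The obstruction}

In the next statement $h$ need not be divisible by $\hbar$. This will be useful in \S\ref{sec-point}.

\begin{prop}\label{prop-obs}
There is no collection consisting of
\begin{itemize}
\item associative products $*_i$ on $A[[\hbar]]$, given by elements $J_i\in1\otimes1+\hbar(\cD_i\otimes\cD_i)[[\hbar]]$,
whose commutator is $\hbar s^2\{-,-\}+O(\hbar^2)$;
\item algebra isomorphisms $g_{ij}\in1+\hbar\cD_{ij}[[\hbar]]$ from $*_i$ to $*_j$, for $i<j$;
\item an element $h\in O_{123}[[\hbar]]$ such that $g_{23}\,g_{12}=g_{13}\exp([h,-]_{*_1})$.
\end{itemize}
\end{prop}

\begin{proof}
Assume that such a collection is given.

\smallskip
\emph{Step 1: reduction to the Moyal product.} The tensor powers of $k[a_i,b_i]$ act faithfully on $A$. So associativity
says that $\log J_i$ is a $2$-cocycle in the cobar complex of the coalgebra $k[a_i,b_i]$, whose second cohomology is spanned by
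$a_i\wedge b_i$. Conjugating by elements of $1+\hbar\cD_i[[\hbar]]$ preserves the form of our data, and allows us to assume that
$$
J_i=\exp\big(\tfrac12\hbar_i(a_i\otimes b_i-b_i\otimes a_i)\big)\,,\qquad\hbar_i\in\hbar+\hbar^2k[[\hbar]]\,.
$$
Modulo $s$ the operator $g_{ij}$ is multiplication by a function. It fixes $1$, so it is the identity modulo $s$. It also preserves
commutators. Dividing these by $s^2$ and reducing modulo $s$ gives $\hbar_i=\hbar_j$. After a change of parameter, $\hbar_i=\hbar$.

Now $*_1$ is the Moyal product with parameter $\hbar s^2$, and $\varphi_i$ is an isomorphism from $*_1$ to $*_i$. Put
$$
[F,G]_\hbar=\frac1{\hbar s^2}[F,G]_{*_1}=\{F,G\}+\frac{\hbar^2s^4}{24}\Pi(F,G)+O(\hbar^4)\,.
$$

\smallskip
\emph{Step 2: Hamiltonians.} The operator
$$
G_{ij}=\varphi_j^{-1}g_{ij}\varphi_i=\varphi_{u_{ij}}\cdot(\varphi_i^{-1}g_{ij}\varphi_i)
$$
is an automorphism of $*_1$. It is defined over $K_{ij}$ by Lemma \ref{lem-weights} b). It is the identity modulo $\hbar$ and
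the nilpotent ideal $R^{>0}$, so its logarithm $\delta$ is a derivation of $*_1$. Applying $\delta$ to
$[p,q]_\hbar=1$ gives $\pa_p\delta(p)+\pa_q\delta(q)=0$. Hence $\delta$ agrees on $p$ and $q$, and so everywhere, with
$[H_{ij},-]_\hbar$ for a unique
$$
H_{ij}=F_{ij}+\hbar V_{ij}+\hbar^2W_{ij}+\dots\in K_{ij}[p,q][[\hbar]]
$$
vanishing at $p=q=0$. In terms of the Baker--Campbell--Hausdorff series for $[-,-]_\hbar$, the relation between the $g_{ij}$
becomes
\begin{equation}\label{eq-bch}
\BCH(H_{23},H_{12})=\BCH(H_{13},\hbar s^2h)\quad\text{modulo constants}\,.
\end{equation}

Let $v_{ij}$ be the part of $X_{V_{ij}}$ of $R$-degree zero. By Lemma \ref{lem-weights} b), it is a combination of the fields
$f_{ij}^ls\pa_p$ and $f_{ij}^ls\pa_q$. In $R$-degree zero $h$ is constant, so \eqref{eq-bch} gives $v_{23}+v_{12}=v_{13}$. The three terms
involve different variables $f_{ij}$, so only $l=0$ occurs. Put $\tau_1=0$ and $\tau_j=\varphi_jv_{1j}\varphi_j^{-1}\in L_j$ for $j=2,3$.
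Each $\tau_j$ is a derivation of $*_j$. Replacing $g_{ij}$ by $e^{-\hbar\tau_j}g_{ij}e^{\hbar\tau_i}$, we may assume that $v_{ij}=0$.

Then $V_{ij}$ has $R$-degree one, and $X_{V_{ij}}$ is the coefficient of $\hbar$ in $\varphi_i^{-1}g_{ij}\varphi_i$. By Lemma
\ref{lem-weights} b), $V_{ij}$ is divisible by $s$, and
\begin{equation}\label{eq-form}
X_{V_{ij}^{(m)}}=(P_mF_{ij})\,\pa_p+(P'_mF_{ij})\,\pa_q\,.
\end{equation}
Here $P_m,P_m'\in k[\pa_p,\pa_q]$ are homogeneous of order $m+1$, and may depend on $i,j$.

\smallskip
\emph{Step 3: the equation at order $\hbar$.} Write $h=h_0+\hbar h_1+\cdots$. Modulo constants, \eqref{eq-bch} gives
\begin{equation}\label{eq-first}
V_{23}+V_{12}-V_{13}+\tfrac12\big(\{F_{23},V_{12}\}+\{V_{23},F_{12}\}\big)=s^2h_0+\tfrac12s^2\{F_{13},h_0\}\,.
\end{equation}
Let $1\leq m\leq3$ and take the coefficient $(-)^{(m)}$. The right hand side becomes constant, by Lemma \ref{lem-weights} a). In
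$R$-degree one we find $V_{23}^{(m)}+V_{12}^{(m)}=V_{13}^{(m)}$. Since $u_{13}=u_{12}+u_{23}$, with $u_{12}$ and $u_{23}$ independent,
this means that
$$
V_{ij}^{(m)}=\sum_\alpha(u_{ij}e_\alpha)V_\alpha^{(m)}
$$
with $V_\alpha^{(m)}\in k[p,q]$ independent of $i,j$. In $R$-degree two we find that
$\sum\omega_{\alpha\beta}\{F_\alpha,V^{(m)}_\beta\}$ is constant. It vanishes at the origin, so
\begin{equation}\label{eq-constraint}
3\{p^4,V_2^{(m)}\}-3\{q^3,V_1^{(m)}\}-4\{p^3,V_4^{(m)}\}+4\{pq^3,V_3^{(m)}\}=0\,.
\end{equation}
By \eqref{eq-form}, $V_\alpha^{(m)}$ is homogeneous of degree $\deg F_\alpha-m$, and is zero if this degree is zero. We go
through the three values of $m$.
\begin{itemize}
\item $m=1$. By \eqref{eq-form}, the Hamiltonian field of $V_2^{(1)}$ is $q$ times a constant field. This forces
$V_2^{(1)}\in kq^2$. In the same way $V_3^{(1)}\in kp^2$.
\item $m=2$. By \eqref{eq-form}, the Hamiltonian fields of $V_1^{(2)}$ and $V_3^{(2)}$ are $24p\,\tau$ and $6\tau$ for one and the
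same constant field $\tau$. This forces $V_1^{(2)}=12\lambda p^2$ and $V_3^{(2)}=6\lambda p$ for some $\lambda\in k$. The
coefficient of $pq^2$ in \eqref{eq-constraint} is $216\lambda-72\lambda$. So $V_1^{(2)}=V_3^{(2)}=0$.
\item $m=3$. Here $V_2^{(3)}=V_3^{(3)}=0$, while $V_1^{(3)}$ and $V_4^{(3)}$ are linear. Equation \eqref{eq-constraint} reads
$9q^2\pa_pV_1^{(3)}=12p^2\pa_qV_4^{(3)}$. So $V_1^{(3)}\in kq$ and $V_4^{(3)}\in kp$.
\end{itemize}
It follows that $\{V_1^{(m)},V_2^{(4-m)}\}=\{V_3^{(m)},V_4^{(4-m)}\}=0$ for $m=1,2,3$. Therefore
\begin{equation}\label{eq-kur}
\sum_{m=1}^3\{V_{23}^{(m)},V_{12}^{(4-m)}\}=0\,.
\end{equation}

\smallskip
\emph{Step 4: the equation at order $\hbar^2$.} Let $\mm=(p,q)$. We write $\equiv$ when the coefficients of $\ve$ agree
modulo constants and $\mm^2$. The $H_{ij}$ have no $\ve$-component. Any Poisson bracket with some $F_{ij}$ lies in $\mm^2$, because
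$F_{ij}\in\mm^3$. A non-zero iterated bracket of three or more terms in \eqref{eq-bch} must contain a non-constant term of $R$-degree zero. Such
terms first occur in the $W_{ij}$. So at order $\hbar^2$ all the other terms of this bracket are among the $F_{ij}$, and it lies in $\mm^2$.
Thus the coefficient of $\hbar^2$ in \eqref{eq-bch} gives
\begin{equation}\label{eq-second}
\frac{s^4}{24}\Pi(F_{23},F_{12})+\{V_{23},V_{12}\}\equiv2s^2h_1+\{V_{13},s^2h_0\}\,.
\end{equation}
We take the coefficient $(-)^{(4)}$ of each term.

A bracket of two different $V_{ij}$'s contributes only through the parts free of $f_{12},f_{13},f_{23}$, since they involve
different variables. So $\{V_{23},V_{12}\}^{(4)}=0$ by \eqref{eq-kur}. The part of \eqref{eq-first} of $R$-degree one gives
$$
\{V_{13},s^2h_0\}=\{V_{13},V_{23}+V_{12}\}\,.
$$
The coefficient $(-)^{(4)}$ of this is $\sum_{m=1}^3\{V_{13}^{(m)},V_{13}^{(4-m)}\}=0$. Finally $s^2h_1^{(2)}\in O_{12}+O_{13}+O_{23}$ by
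Lemma \ref{lem-weights} a), and $O_{ij}\subset\varphi_i(K_{ij}[p,q])$ by part b). The $\ve$-component of an element of
$\varphi_i(K_{ij}[p,q])$ is a bracket with $F_{u_i}$, so it lies in $\mm^2$. Hence $h_1^{(2)}\equiv0$.

What remains of \eqref{eq-second} is $\Pi(F_{23},F_{12})\equiv0$. But \eqref{eq-cycle} gives
$$
\Pi(F_{23},F_{12})=576\det(u_{23},u_{12})\,\ve\,p\,,
$$
and $\det(u_{23},u_{12})\neq0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-no} 1)]
Let $X$ be the set of non-empty subsets of $\{1,2,3\}$, with the topology generated by the sets $U_i=\{I\mid i\in I\}$. The smallest
neighbourhood of $I$ is $U_I=\bigcap_{i\in I}U_i$. So sheaves on $X$ are diagrams indexed by $I$, and every sheaf is acyclic on
every $U_I$. The $(O_I,L_I)$ define a sheaf of Lie algebroids, and the $\pi_I$ of Lemma \ref{lem-glue} define a Poisson structure
on it. A weak quantization would provide data as in \eqref{eq-descent}. Their action on $A$ would contradict Proposition
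\ref{prop-obs}.
\end{proof}

\subsection{From three charts to one point}\label{sec-point}

We now replace the \v Cech complex by the de Rham complex of a triangle, and make its differential part of the Poisson
structure. The way back to \v Cech data is Fedosov's method of flat sections \cite{F}. Until further notice $k=\mathbb C$.

\subsubsection{Sheaves on a triangle}

Let $S\subset\mathbb R^2$ be a closed triangle, with Cartesian coordinates $x_1,x_2$ and barycentric coordinates
$\lambda_1,\lambda_2,\lambda_3$. For $z\in S$ put $I(z)=\{i\mid\lambda_i(z)>0\}$. The set $S_I=\{z\mid I(z)\supset I\}$ is convex and
open in $S$. Choose a point $z_I$ with $I(z_I)=I$.

Let $E=(E_I)$ be an increasing family of vector spaces. Let $\widetilde E$ be the sheaf of those $E_{123}$-valued functions which,
near each point $z$, are smooth with values in a finite dimensional subspace of $E_{I(z)}$. It is stable under
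$\pa_\nu=\pa/\pa x_\nu$, and its stalk at $z$ is $C^\infty_z\otimes E_{I(z)}$.

\begin{lem}\label{lem-poincare}
The de Rham complex of $\widetilde E$ on $S_I$ has cohomology $E_I$, concentrated in degree zero.
\end{lem}

\begin{proof}
Let $z\in S_I$. Every point $z'$ of the segment $[z_I,z]$ satisfies $I(z')\subset I(z)$. By compactness, a form on $S_I$ takes its values in a
finite dimensional subspace of $E_{I(z)}$ on a neighbourhood of this segment. So the radial homotopy centred at $z_I$ preserves the
complex.
\end{proof}

We apply this to the families $(O_I)$, $(L_I)$, $(\cD_I)$, and to the constant family $A$. We write $\cA$ for the sheaf attached to the
last one.

\subsubsection{The Lie algebroid}

Let $t_1,t_2$ be two more variables and put $\xi_\nu=\pa/\pa t_\nu$. Define
$$
O=\widetilde O(S)\,,\qquad L=\widetilde L(S)\oplus O\pa_1\oplus O\pa_2\oplus O\xi_1\oplus O\xi_2\,.
$$
This is a Lie algebroid, acting by derivations on the sheaf $\cA[t_1,t_2]$. Choose smooth functions $\eta_i$ on $S$, with compact
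support in $S_i$, such that $\sum\eta_i^2=1$. Put
$$
\varpi=\sum_{i=1}^3(\eta_ia_i)\wedge(\eta_ib_i)+\xi_1\wedge\pa_1+\xi_2\wedge\pa_2\in\wedge^2_OL\,.
$$
To see that $[\varpi,\varpi]=0$ we may localize at the maximal ideals of $C^\infty(S)$, that is, pass to stalks. By Lemma
\ref{lem-glue}, the germ of $\varpi$ at $z$ is $\pi_{I(z)}+\xi_1\wedge\pa_1+\xi_2\wedge\pa_2$, which is Poisson.

\subsubsection{Proof of Theorem \ref{thm-no} 2)}

Suppose that a twist $J$ quantizes $\varpi$. Normalized cochains form a quasi-isomorphic DG Lie subalgebra of $\sD[1]$. So we may
assume that the tensor factors of $J-1\otimes1$ lie in the left ideal $\cU L$. Elements of this ideal send $t_1,t_2$ into $O$.

The twist defines a star product $*$ on $\cA[t_1,t_2][[\hbar]]$, for which $\cA[[\hbar]]$ and $\widetilde O[[\hbar]]$ are subalgebras.
We write $\ad$ for its commutator. The operators
$$
\nabla_\nu=\hbar^{-1}\ad t_\nu=\pa_\nu+O(\hbar)
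$$
are derivations of both subalgebras, and on them they are given by elements of $\cU[[\hbar]]$. We have $[t_1,t_2]_*=\hbar^2c$ with
$c\in O[[\hbar]]$, so that $[\nabla_1,\nabla_2]=\ad c$.

For a pair $\theta=(\theta_1,\theta_2)$ of local sections of $\widetilde O[[\hbar]]$ put
$$
\nabla^\theta_\nu=\nabla_\nu+\ad\theta_\nu\,,\qquad c^\theta=c+\nabla_1\theta_2-\nabla_2\theta_1+[\theta_1,\theta_2]_*\,.
$$
Then $[\nabla_1^\theta,\nabla_2^\theta]=\ad c^\theta$. The Lie algebra $\widetilde O[[\hbar]]$ is pronilpotent, since commutators are
divisible by $\hbar$. Its group acts on pairs by the gauge transformations
$$
e^\zeta\cdot\theta=\theta-\sum_{n\geq0}\frac{(\ad\zeta)^n}{(n+1)!}\nabla^\theta\zeta\,.
$$
These conjugate $\nabla^\theta$ by $e^{\ad\zeta}$ and preserve the equation $c^\theta=0$. Modulo $\hbar$, we have $c^\theta=c+d\theta$ and
$e^\zeta\cdot\theta=\theta-d\zeta$. So Lemma \ref{lem-poincare} and induction on the order in $\hbar$ give pairs $\theta^i$ on $S_i$ and
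sections $\zeta_{ij}$ on $S_{ij}$ such that
$$
c^{\theta^i}=0\,,\qquad e^{\zeta_{ij}}\cdot\theta^i=\theta^j\,.
$$
Define $\gamma$ on $S_{123}$ by $e^{\zeta_{23}}e^{\zeta_{12}}=e^{\zeta_{13}}e^\gamma$. Then $e^\gamma$ fixes $\theta^1$, which means that
$\nabla^{\theta^1}\gamma=0$.

Regard sections of $\widetilde\cD$ as operators from $A$ to $\cA$. They are stable under composition on the left with sections of
$\widetilde O$ and elements of $L$, hence with $\nabla^{\theta^i}_1$ and $\nabla^{\theta^i}_2$. These two operators commute. Lemma
\ref{lem-poincare} and another induction give
$$
\Theta_i\in1+\hbar\widetilde\cD(S_i)[[\hbar]]\qquad\text{with}\qquad\nabla_\nu^{\theta^i}\circ\Theta_i=0\quad(\nu=1,2)\,.
$$
On any connected open subset of $S_i$, the map $\Theta_i$ identifies $A[[\hbar]]$ with the subalgebra of $\cA[[\hbar]]$ killed by
$\nabla^{\theta^i}$. Indeed the leading coefficient of such a section is independent of $x_1,x_2$, and one subtracts its image under
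$\Theta_i$ and repeats. We can therefore define $*_i$, $g_{ij}$ and $h$ by
$$
\Theta_i(F*_iG)=\Theta_iF*\Theta_iG\,,\qquad\Theta_j\,g_{ij}=e^{\ad\zeta_{ij}}\Theta_i\,,\qquad\Theta_1h=\gamma\,.
$$
Evaluate these equations at $z_i$, $z_{ij}$ and $z_{123}$ respectively. For $i\in I$, the operator $\Theta_i(z_I)$ is invertible in
$1+\hbar\cD_I[[\hbar]]$. We find that $*_i$ is given by an element of $1\otimes1+\hbar(\cD_i\otimes\cD_i)[[\hbar]]$, that
$g_{ij}\in1+\hbar\cD_{ij}[[\hbar]]$, and that $h\in O_{123}[[\hbar]]$. The commutator of $*_i$ is $\hbar s^2\{-,-\}+O(\hbar^2)$, and $g_{ij}$ is
an isomorphism from $*_i$ to $*_j$. Finally
$$
\Theta_3\,g_{23}\,g_{12}=e^{\ad\zeta_{13}}e^{\ad\gamma}\Theta_1=\Theta_3\,g_{13}\exp([h,-]_{*_1})\,.
$$
This contradicts Proposition \ref{prop-obs}, and proves the theorem for $k=\mathbb C$.

For general $k$, regard the example above as a Lie algebroid over $\mathbb Q$ and take $(O\otimes_{\mathbb Q}k,L\otimes_{\mathbb Q}k)$. A twist
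quantizing $\varpi$ has countably many coefficients, so it is defined over a countable subfield $k_0\subset k$. An embedding
$k_0\to\mathbb C$ gives a morphism of Lie algebroids $(O\otimes_{\mathbb Q}k_0,L\otimes_{\mathbb Q}k_0)\to(O,L)$ which fixes $\varpi$. The image of the
twist would quantize $\varpi$ in $(O,L)$, and we have seen that this is impossible. \qed

\end{document}
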